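\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\cyc}{cyc}

\title{Cutoff in DNA inversions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Inversions are known to act chaotically, in Devaney's sense, on the rearrangements of a chromosome. We determine how many random inversions are needed to erase the initial chromosome. For an order of $N$ genes, signed or not, the distance to equilibrium falls abruptly at $\frac12N\log N$ inversions, and we compute its limit profile. This closes the gap between Durrett's bounds $\frac12N\log N$ and $2N\log N$. For a sequence of $N$ nucleotides, the fall occurs at $\frac14N\log N$ inversions, within a window of order $N$.
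\end{abstract}

\textit{keywords:} Inversions; Devaney's chaos; Mixing time; Cutoff; Reversal graphs.

\section{Introduction}

An inversion cuts a chromosome at two places and puts the piece back the other way round. As inversions accumulate, the ancestral order becomes harder to recognize, until no trace of it is left.

In 2011, Jacques Bahi, Nathalie C\^ot\'e, and Christophe Guyeux wrote this process as a dynamical system and proved that it is chaotic in Devaney's sense \cite{BCG}. A later article concludes that inversions are not chaotic \cite{BGP}. The choice of phase space matters here: inversions preserve the composition of a chromosome, so transitivity can only hold inside one class of rearrangements. Even there, chaos says that well-chosen inversions lead anywhere. It does not say what typical inversions do, or how fast.

The quantitative question was raised in 2003 by Rick Durrett \cite{Durrett}. For $N$ distinct genes, he proved that the distance to equilibrium after $cN\log N$ random inversions tends to $1$ if $c<\frac12$ and to $0$ if $c>2$. To our knowledge, this gap has remained open. Nicoletta Cancrini, Pietro Caputo, and Fabio Martinelli \cite{CCM}, and then Ben Morris \cite{Morris}, studied inversions of bounded length, up to constant or logarithmic factors. Fan Chung and Josh Tobin computed the spectral gap for unsigned genes \cite{CT}. Sebastian Cioab\u{a}, Gordon Royle, and Zhao Kuang Tan found part of the spectrum for signed genes \cite{CRT}.

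Much more is known about random transpositions. They have a cutoff \cite{DS} with a Poisson profile \cite{Teyssier}, and there are sharp results for matchings \cite{DH} and for repeated cards \cite{Shen}. These results rest on the fact that transpositions form a conjugacy class. Inversions do not, and no formula is known for their full spectrum.

We prove two results. By Theorem~\ref{th:genes}, after $\frac N2(\log N+c)$ inversions the distance to equilibrium of a gene order converges to the total variation distance between two Poisson laws, of means $2+e^{-c}$ and $2$. For signed genes, the means are $\frac12+e^{-c}$ and $\frac12$. By Theorem~\ref{th:dna}, the nucleotide sequences of \cite{BCG} are forgotten at time $\frac14N\log N+O(N)$, and so are sequences in which the inverted segment is also complemented.

Section~\ref{sec:model} relates the inversion operator to a Markov chain, whose spectrum is bounded in Section~\ref{sec:spec}. Gene orders are treated in Section~\ref{sec:genes} and nucleotide sequences in Section~\ref{sec:dna}. The last two sections draw consequences and list what remains open.

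\section{From Chaos to a Mixing Time}\label{sec:model}

\subsection{The inversion operator}

Consider an alphabet with an involution $n\mapsto\bar n$. A chromosome is a word $C=(n_1,\dots,n_N)$. For $1\le a\le b\le N$, the inversion of $[a,b]$ replaces $(n_a,\dots,n_b)$ by $(\bar n_b,\dots,\bar n_a)$. We put $m=N+1$, so that there are $M=\binom m2$ inversions. The set of chromosomes reachable from $C$ is written $\dot C$. Four cases concern us:
\begin{itemize}
\item nucleotide sequences with $\bar n=n$, which is the model of \cite{BCG};
\item nucleotide sequences in which the bar exchanges $A$ with $T$ and $C$ with $G$;
\item unsigned gene orders, where $C=(1,\dots,N)$ and $\bar n=n$;
\item signed gene orders, where $C=(1,\dots,N)$ and $\bar n=-n$.
\end{itemize}
In the last case, $\dot C$ is the group $G$ of signed permutations, and an inversion is the right multiplication by an involution $r\in G$. The other cases are images of this one: with the convention $C(-i)=\overline{C(i)}$, we have $\dot C=\{C\circ x:x\in G\}$.

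Let $\mathcal S$ be the set of infinite sequences of inversions. The inversion operator of \cite{BCG} acts on $\dot C\times\mathcal S$ by
\[
\mathfrak I\big(C',(r_0,r_1,\dots)\big)=\big(C'\circ r_0,(r_1,r_2,\dots)\big).
\]

\subsection{A measure of forgetting}

Let $\mu$ be the law under which $C',r_0,r_1,\dots$ are independent and uniform. It is preserved by $\mathfrak I$. Let $P$ be the symmetric transition matrix that applies one uniform inversion, and $\pi$ the uniform law on $\dot C$.

\begin{definition}
The \emph{distance to equilibrium} after $t$ inversions is
\[
d(t)=\max_{C'\in\dot C}\|P^t(C',\cdot)-\pi\|_{TV}.
\]
\end{definition}

A \emph{cylinder of length $n$} is a set obtained by fixing $C',r_0,\dots,r_{n-1}$. Cylinders form a basis of the topology of $\dot C\times\mathcal S$. The function $d$ measures the transitivity of $\mathfrak I$ in the following exact sense.

\begin{proposition}\label{prop:link}
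For all $n$ and $t$, the supremum of $|\mu(\mathfrak I^{-(n+t)}U'\mid U)-\mu(U')|$, over cylinders $U$ of length $n$ and Borel sets $U'$, is $d(t)$.
\end{proposition}
\begin{proof}
Given $U$, the chromosome at time $n$ is a fixed $C''$, which can be any element of $\dot C$. The chromosome at time $n+t$ then has law $P^t(C'',\cdot)$, and the inversions still to come are uniform and independent of it.
\end{proof}

From now on, $\E$, inner products, and norms refer to uniform probability measures. We use the Laplacian $\Delta=M(I-P)$ and its quadratic form
\[
\cE(f)=\langle f,\Delta f\rangle=\tfrac12\,\E\sum_r\big(f(x)-f(xr)\big)^2 .
\]

\section{The Spectrum of Inversions}\label{sec:spec}

\subsection{Adjacencies}

Close a signed gene order into a circle with an extra gene $0$. Each gene $i$ has two ends $(i,\pm1)$. An \emph{adjacency} is a pair of ends of two different genes, and the set $\mathcal A$ of adjacencies has $2m(m-1)$ elements. A signed order is the same thing as a set $x$ of $m$ adjacencies that join the $m$ genes into one circle (see \cite{CRT}). Let $\Omega_m$ be the set of these circles, so that $|\Omega_m|=2^{m-1}(m-1)!$.

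An inversion removes two adjacencies and rejoins the two arcs in the only other way that gives one circle. Relabelling genes, that is, multiplying on the left by $G$, permutes $\mathcal A$, commutes with $P$, and is transitive on $\Omega_m$.

Fixing $m-n$ adjacencies of a circle glues the genes into $n$ blocks. The circles containing these adjacencies form a copy of $\Omega_n$, whose inversions are those that cut none of the fixed adjacencies. We use this fact repeatedly.

\begin{lemma}\label{lem:neg}
There is an absolute $\delta_0>0$ such that, for $m\ge4$, all eigenvalues of $P$ are at least $-1+\delta_0$.
\end{lemma}
\begin{proof}
The graph $\Omega_4$ is connected and has the following cycle of length $7$, taken from \cite{CRT}:
\[
123,\quad 12\bar3,\quad 1\bar2\bar3,\quad \bar1\bar2\bar3,\quad 21\bar3,\quad 23\bar1,\quad \bar3\bar2\bar1 .
\]
So $\frac12\E(f(x)+f(xr))^2\ge\delta_0\|f\|_2^2$ on $\Omega_4$, with $r$ uniform. For larger $m$, choose $r$ by picking four adjacencies of $x$ and then two of these four. Condition on the other $m-4$, apply the inequality, and average.
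\end{proof}

\begin{lemma}\label{lem:local}
Let $n\ge3$, let $x$ be uniform in $\Omega_n$, and let $e,e'$ be two distinct random adjacencies of $x$. For every function $h$ on adjacencies,
\[
\operatorname{Cov}\big(h(e),h(e')\big)\le\gamma_n\Var h(e),\qquad \gamma_n=\frac1{(n-1)(n-2)} .
\]
\end{lemma}
\begin{proof}
Assume that $h$ has mean zero, and write
\begin{equation}\label{eq:h}
h\big(\{(i,\sigma),(j,\sigma')\}\big)=\alpha_{ij}+\sigma\beta_{ij}+\sigma'\beta_{ji}+\sigma\sigma'\xi_{ij},
\end{equation}
with $\alpha$ and $\xi$ symmetric. Then $\|h\|_2^2=\|\alpha\|^2+2\|\beta\|^2+\|\xi\|^2$, where the norms are mean squares over $i\ne j$. Build $x$ from a uniform cyclic order, in which $i^+$ follows $i$ and $i^-$ precedes it, and from independent signs $\sigma_i$. Then
\[
\sum_{e\in x}h(e)=\sum_i\alpha_{ii^+}+\sum_i\sigma_i(\beta_{ii^+}-\beta_{ii^-})-\sum_i\sigma_i\sigma_{i^+}\xi_{ii^+}.
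\]
The three sums are orthogonal. The third has second moment $n\|\xi\|^2$. Since $i^+$ and $i^-$ are drawn without replacement among $n-1$ genes, the second has second moment at most $2n\frac{n-1}{n-2}\|\beta\|^2$.

The first sum is unchanged if we subtract $u_i+u_j$ from $\alpha_{ij}$, where $\sum u_i=0$. By orthogonal projection, we may therefore assume that $\alpha$ has zero row sums, without increasing $\|\alpha\|$. If $n=3$, this forces $\alpha=0$. Otherwise, over distinct indices, $\alpha_{ij}\alpha_{jk}$ has average $-\|\alpha\|^2/(n-2)$ and $\alpha_{ij}\alpha_{kl}$ has average $2\|\alpha\|^2/((n-2)(n-3))$. An $n$-cycle has $2n$ ordered pairs of touching edges and $n(n-3)$ ordered pairs of disjoint edges. So the cross terms cancel, and the second moment is $n\|\alpha\|^2$.

Altogether, $n\|h\|_2^2+n(n-1)\E[h(e)h(e')]\le n\frac{n-1}{n-2}\|h\|_2^2$, as claimed.
\end{proof}

\subsection{The spectral gap}

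For an end $\omega$ and a gene $j$ that does not contain it, let $\one_{\omega,j}$ be the indicator that $\omega$ is adjacent to an end of $j$. Let $\mathcal W$ be the span of these functions, which contains the constants. The next statement extends the result of \cite{CT} to signed orders. The induction follows Carlen, Carvalho, and Loss \cite{CCL}.

\begin{proposition}\label{prop:gap}
For $m\ge2$, we have $\cE(f)\ge(m-1)\Var f$ on $\Omega_m$. Moreover, $\Delta f=(m-1)f$ for every $f\in\mathcal W$ of mean zero.
\end{proposition}
\begin{proof}
Exactly $m-1$ inversions cut the adjacency at $\omega$, and they bring each of the other $m-1$ genes next to $\omega$ once. Hence $\Delta\one_{\omega,j}=(m-1)\one_{\omega,j}-1$, which gives the second claim.

The first claim is clear for $m=2$. Let $m\ge3$. As $\mathcal W$ is invariant under $\Delta$, it suffices to consider $f\perp\mathcal W$. Then $h(e)=\E[f\mid e\in x]$ has $\alpha=\beta=0$ in \eqref{eq:h}, so
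\[
m\|h\|_2^2=\E\Big[f(x)\sum_{e\in x}h(e)\Big]\le\|f\|_2\sqrt m\,\|h\|_2 .
\]
Thus $\|h\|_2^2\le\|f\|_2^2/m$. A random adjacency of $x$ survives a given inversion with probability $(m-2)/m$. Conditioning on it and using the claim for $\Omega_{m-1}$, we get
\[
\frac{m-2}m\,\cE(f)\ge(m-2)\big(\|f\|_2^2-\|h\|_2^2\big)\ge\frac{(m-2)(m-1)}m\|f\|_2^2 .\qedhere
\]
\end{proof}

\subsection{Higher eigenvalues}

Let $\mathcal V_k$ be the span of the indicators $\one\{S\subset x\}$, for $S\subset\mathcal A$ with $|S|\le k$. These spaces need not be invariant under $\Delta$, but they control its quadratic form. The first step below is the local-to-global recursion of \cite{KO,AL}. Alone, it would lose a constant factor, which comes from the small circles. The second step removes this loss by using Proposition~\ref{prop:gap} on those circles.

\begin{proposition}\label{prop:high}
There is an absolute constant $A_0$ such that, for $1\le k\le m$ and $f\perp\mathcal V_{k-1}$,
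\[
\cE(f)\ge\lambda_k\|f\|_2^2,\qquad\text{where }\lambda_k=km\big(1-A_0(k/m)^{1/3}\big).
\]
\end{proposition}
\begin{proof}
By taking $A_0$ large, we may assume that $k/m$ is small. List the adjacencies of a uniform $x$ in a random order $e_1,\dots,e_m$, and put $S_l=\{e_1,\dots,e_l\}$. For a function $g$ of $S_l$, let $Dg=\E[g\mid S_{l-1}]$ and $Ug=\E[g\mid S_{l+1}]$. These operators are adjoint. Let $\mathcal H_l$ be the space of functions $g$ of $S_l$ with $\E[g\mid S_{k-1}]=0$. Since $(S_l)$ is a Markov chain, $D$ maps $\mathcal H_{l+1}$ into $\mathcal H_l$.

\emph{Step 1.} We claim that, for $k\le l\le m-1$ and $g\in\mathcal H_l$,
\begin{equation}\label{eq:down}
\|Dg\|_2^2\le\Big(1-\frac{\kappa_l}l\Big)\|g\|_2^2,\qquad \kappa_l=k\prod_{n=m-l+2}^{m-k+1}(1-\gamma_n).
\end{equation}
For $l=k$, we have $Dg=0$. Assume \eqref{eq:down} for some $l\le m-2$. Given $S_{l-1}$, Lemma~\ref{lem:local} applies with $n=m-l+1$, and gives
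\begin{align*}
\|Ug\|_2^2&=\tfrac1{l+1}\|g\|_2^2+\tfrac l{l+1}\E\big[g(S_{l-1}\cup\{e_l\})\,g(S_{l-1}\cup\{e_{l+1}\})\big]\\
&\le\|g\|_2^2-\tfrac l{l+1}(1-\gamma_n)\big(\|g\|_2^2-\|Dg\|_2^2\big)
\le\Big(1-\frac{\kappa_{l+1}}{l+1}\Big)\|g\|_2^2 .
\end{align*}
For $g'\in\mathcal H_{l+1}$, apply this to $g=Dg'$ and use $\|Dg'\|_2^2\le\|g'\|_2\|UDg'\|_2$. This proves \eqref{eq:down} for $l+1$. Note that $\kappa_l\ge k(1-\frac1{m-l})$, because $\sum_{n\ge m-l+2}\gamma_n=\frac1{m-l}$.

\emph{Step 2.} Let $\|f\|_2=1$ and $f_l=\E[f\mid S_l]$. Then $f_l\in\mathcal H_l$ and $f_{l-1}=Df_l$. Take $n=\lceil\sqrt{m/k}\,\rceil$. By \eqref{eq:down},
\[
\|f_{m-n}\|_2^2\le\exp\Big(-\frac km\sum_{i=1}^{n-1}\Big(1-\frac1i\Big)\Big)\le\exp\Big(-\frac km(n-2-\log n)\Big).
\]
Proposition~\ref{prop:gap}, applied to $\Omega_n$ given $S_{m-n}$, yields
\[
1-\|f_{m-n}\|_2^2=\E\Var(f\mid S_{m-n})\le\frac1{n-1}\cdot\frac{n(n-1)}{m(m-1)}\,\cE(f).
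\]
Since $1-e^{-y}\ge y(1-y/2)$ for $y\ge0$, it follows that
\[
\cE(f)\ge k(m-1)\Big(1-\frac{2+\log n}n\Big)\Big(1-\frac{kn}{2m}\Big)\ge km\big(1-O((k/m)^{1/3})\big).\qedhere
\]
\end{proof}

Fix $\varepsilon\in(0,e^{-4}/2)$ with $A_0\varepsilon^{1/3}\le\frac14$, and put $K=\lfloor\varepsilon m\rfloor$ and $\lambda_0=0$. Write $\log m=\log k+\log(m/k)$, and note that $u^{1/3}\log(1/u)\le2$. This gives, for $1\le k\le K$,
\begin{equation}\label{eq:lam}
\tfrac34km\le\lambda_k\le km,\qquad m^{-\lambda_k/m}\le\big(e^{2A_0}k^{1/4}/m\big)^k .
\end{equation}
Let $\Pi$ be the spectral projection onto the eigenvalues of $\Delta$ below $\lambda_K$. On the range of $\Pi$, the eigenvalues of $P$ are positive. By Lemma~\ref{lem:neg} and \eqref{eq:lam}, there is an absolute $\delta>0$ such that, for large $m$,
\begin{equation}\label{eq:fast}
\|(I-\Pi)P^tf\|_2\le e^{-\delta t}\|f\|_2 .
\end{equation}

\section{Cutoff for Gene Orders}\label{sec:genes}

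In this section, $c\in\mathbb R$ is fixed, $\theta=e^{-c}$, and $t=\frac N2(\log N+c)+o(N)$ is an integer. The signed chain $(X_t)$ starts from $x$, and $p_t(y)=|\Omega_m|P^t(x,y)$ is its density. We identify $\Pi p_t$ in $L^2$, and then show that the rest is small in $L^1$.

\subsection{The slow modes}

\begin{lemma}\label{lem:trace}
$\limsup\|\Pi p_t\|_2^2\le e^{2\theta^2}$.
\end{lemma}
\begin{proof}
By relabelling, $\|\Pi p_t\|_2^2$ does not depend on $x$, so it equals $\Tr(\Pi P^{2t})$. By Proposition~\ref{prop:high} and the min-max principle, at most $\dim\mathcal V_{k-1}\le\sum_{l<k}\binom{|\mathcal A|}l$ eigenvalues of $\Delta$ lie below $\lambda_k$. List the eigenvalues in increasing order, and group them in blocks of sizes $\binom{|\mathcal A|}0,\binom{|\mathcal A|}1,\dots$. We obtain
\[
\Tr(\Pi P^{2t})\le\sum_{k<K}\frac{(2m^2)^k}{k!}\,e^{-2t\lambda_k/M}.
\]
Here $t/M=(\log m+c+o(1))/m$. For fixed $k$, the $k$-th term tends to $(2\theta^2)^k/k!$. By \eqref{eq:lam}, it is at most $A^kk^{k/2}/k!$, with $A$ depending only on $c$. Dominated convergence concludes.
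\end{proof}

Put $q=1/(2N)$ and $\chi_S(y)=\prod_{e\in S}(\one\{e\in y\}-q)$. Let $Z=|x\cap y|$ be the number of adjacencies common to $x$ and $y$. Then
\begin{align*}
\Gamma_u(Z)&:=\sum_{S\subset\mathcal A}u^{|S|}\chi_S(x)\chi_S(y)\\
&=\big(1+u(1-q)^2\big)^Z\big(1-uq(1-q)\big)^{2(m-Z)}\big(1+uq^2\big)^{|\mathcal A|-2m+Z}.
\end{align*}
Thus $\Gamma_u(Z)=a_m(u)\,b_m(u)^Z$, where $a_m(u)\to e^{-u/2}$ and $b_m(u)\to1+u$. As a power series, $b_m(u)=1+u+O(u^2)$, and each of its coefficients is bounded in $m$. Define $g(y)=\Gamma_{2\theta}(|x\cap y|)$.

\begin{lemma}\label{lem:profile}
For uniform $y$, the variable $Z$ converges in law to $\Poi(\frac12)$. Moreover, $\|g\|_2^2\to e^{2\theta^2}$ and $\|\Pi p_t-g\|_2\to0$.
\end{lemma}
\begin{proof}
For $k<m$,
\[
\E\binom Zk=\binom mk\frac{|\Omega_{m-k}|}{|\Omega_m|}=\frac m{m-k}\cdot\frac1{2^kk!}.
\]
For all $k\le m$, this moment is at most $(2k+1)/(2^kk!)$. So $Z$ converges to $\Poi(\frac12)$ together with its exponential moments, and
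\[
\|g\|_2^2\to e^{-2\theta}e^{((1+2\theta)^2-1)/2}=e^{2\theta^2}.
\]
By Lemma~\ref{lem:trace}, it remains to prove that $\liminf\langle\Pi p_t,g\rangle\ge e^{2\theta^2}$.

The sum $\sum_{|S|=k}\chi_S(x)(\Pi P^t\chi_S)(x)$ does not depend on $x$, by relabelling. Averaging over $x$ gives
\[
\langle\Pi p_t,g\rangle=\sum_k(2\theta)^k\sum_{|S|=k}\langle\chi_S,\Pi P^t\chi_S\rangle ,
\]
and all terms are nonnegative. Fix $k$, and let $Q_k(Z)$ be the coefficient of $u^k$ in $\Gamma_u(Z)$. An inversion keeps exactly $m-2$ adjacencies. So the sum over $|S|=k$ of the spectral measures of $P$ at $\chi_S$ has mass $Q_k(m)$ and first moment $Q_k(m-2)$. The product formula gives $Q_k(m)=m^k/k!+O(m^{k-1})$. From $\Gamma_u(m-2)=b_m(u)^{-2}\Gamma_u(m)$, we get
\[
Q_k(m-2)/Q_k(m)=1-2k/m+O(m^{-2}).
\]
Jensen's inequality for the convex function $\beta\mapsto\max(\beta,0)^t$, together with \eqref{eq:fast}, yields
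\[
\sum_{|S|=k}\langle\chi_S,\Pi P^t\chi_S\rangle\ge Q_k(m)\Big[\big(1-2k/m+O(m^{-2})\big)^t-e^{-\delta t}\Big]\longrightarrow\frac{\theta^k}{k!}.
\]
Fatou's lemma concludes.
\end{proof}

\subsection{The fast modes}

\begin{lemma}\label{lem:burn}
Fix $\eta>0$, and let $s=\lceil10m/\eta\rceil$. Then $p_s=p'+p''$, with $0\le p'\le m^{2\eta m}$ for large $m$, and $\|p''\|_1\to0$.
\end{lemma}
\begin{proof}
We use the breakpoint graph of \cite{BP}. The adjacencies of two circles $x$ and $y$ form alternating cycles. Let $\cyc(x,y)$ be their number, and let $\ell_1,\ell_2,\dots$ be their lengths, counted in adjacencies of $x$. Thus $\sum\ell_i=m$, and a common adjacency is a cycle of length $1$. An inversion of $x$ that cuts two different cycles merges them. If it cuts a cycle of length $\ell$ at two places $i$ steps apart, it either keeps the length or splits the cycle into lengths $i$ and $\ell-i$.

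Fix $y$, and let $\Psi(x)=\prod_i(m^{1-\ell_i}/\ell_i)$. A merge multiplies $\Psi$ by $\ell\ell'/(m(\ell+\ell'))\le1$. A split multiplies it by $m\ell/(i(\ell-i))$. Over all pairs of adjacencies in one cycle, the latter factors add up to
\[
\frac\ell2\sum_{i=1}^{\ell-1}\frac{m\ell}{i(\ell-i)}\le m\ell(1+\log m).
\]
Hence $P\Psi\le(5+4\log m)\Psi$. Since $\Psi(y)=1$, we deduce
\[
p_s(y)\le|\Omega_m|\,P^s\Psi(x)\le2^m(5+4\log m)^s\,m^{\cyc(x,y)} .
\]
So $p'=p_s\one\{\cyc(x,\cdot)\le\eta m\}$ satisfies the required bound.

It remains to show that $\cyc(x,X_s)\le\eta m$ with probability tending to $1$. Put $L=\lceil2/\eta\rceil$. At most $\eta m/2$ cycles are longer than $L$. Let $Y_n$ be the number of the other, short, cycles formed by $x$ and $X_n$.

At each step, $Y_n$ increases by at most $2$, and it does so with probability at most $mL/M$. Its total increase up to time $s$ thus has bounded mean, and is at most $\eta m/4$ with probability tending to $1$. While $Y_n\ge\eta m/4$, a merge involving a short cycle has probability at least $Y_n(m-L)/(2M)\ge\eta/5$, and it lowers $Y_n$. By comparison with a binomial law, staying above $\eta m/4$ until time $s$ would produce at least $(2-o(1))m$ such merges, except with probability $o(1)$. This is more than $Y_0=m$ plus the total increase, if $\eta<1$; for $\eta\ge1$ there is nothing to prove. So, with probability tending to $1$, the process goes below $\eta m/4$, and then $Y_s\le\eta m/2$.
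\end{proof}

\begin{theorem}\label{th:genes}
Let $c\in\mathbb R$ and $t=\frac N2(\log N+c)+o(N)$. As $N\to\infty$,
\[
d(t)\longrightarrow\big\|\Poi(\nu+e^{-c})-\Poi(\nu)\big\|_{TV},
\]
where $\nu=\frac12$ for signed gene orders and $\nu=2$ for unsigned gene orders.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:burn} with $\eta=\delta/8$. By \eqref{eq:fast},
\[
\|(I-\Pi)P^{t-s}p'\|_2\le e^{-\delta(t-s)}m^{2\eta m}\to0 .
\]
Lemma~\ref{lem:trace}, with $c-20/\eta$ in place of $c$, shows that $\Pi P^{t-s}$ is bounded from $L^1$ to $L^2$, uniformly in $m$. Hence $\|(I-\Pi)P^{t-s}p''\|_1\to0$. With Lemma~\ref{lem:profile}, we obtain $\|p_t-g\|_1\to0$. The function $g$ is bounded in $L^2$. It converges in law to $e^{-\theta}(1+2\theta)^Z$ with $Z\sim\Poi(\frac12)$, which is the density of $\Poi(\frac12+\theta)$ with respect to $\Poi(\frac12)$. This proves the signed case.

In the unsigned case, the density is the average of $p_t$ over the signs. So it is within $o(1)$, in $L^1$, of the average $\bar g$ of $g$. Let $Z'$ be the number of pairs of genes in $\{1,\dots,N\}$ that are neighbours in both $x$ and $y$. For uniform $y$, it converges in law to $\Poi(2)$ \cite{Wolfowitz}. With probability $1-O(1/N)$, these pairs are disjoint, and $x$ and $y$ have different first genes and different last genes. In that case, given the unsigned order, $Z$ is binomial with parameters $Z'$ and $\frac14$, so
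\[
\bar g=a_m(2\theta)\Big(1+\frac{b_m(2\theta)-1}4\Big)^{Z'} .
\]
Thus $\bar g$ is bounded in $L^2$ and converges in law to $e^{-\theta}(1+\theta/2)^{Z'}$ with $Z'\sim\Poi(2)$. This is the density of $\Poi(2+\theta)$ with respect to $\Poi(2)$.
\end{proof}

\section{Cutoff for Nucleotide Sequences}\label{sec:dna}

Theorem~\ref{th:genes} gives the upper bound $\frac12N\log N$ for nucleotides. Eigenvalue bounds alone do not show that half of this time is enough. We also need to know that the slow modes live on rare configurations, in which tagged nucleotides sit next to each other.

\subsection{Tagged particles}

All irreducible representations of $G$ are real, and $\Delta=\sum_r(I-r)$ acts on each of them. Let $G_j$ be the subgroup that fixes $1,\dots,j$.

\begin{definition}
The \emph{level} of an irreducible representation $T$ is the least $j$ such that the space $T^{G_j}$ of $G_j$-fixed vectors is nonzero.
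\end{definition}

The quotient $\mathcal Y_j=G/G_j$ is the set of configurations $y$ of $j$ labelled signed particles on distinct sites of $\{1,\dots,N\}$. An inversion reflects the particles in its segment and changes their signs. Let $\mathcal L_j$ be the sum of the components of level $j$ in $L^2(\mathcal Y_j)$, and $\Pi_j$ the orthogonal projection onto it. Let $\E_i$ be the conditional expectation given all particles except the $i$-th.

\begin{lemma}\label{lem:level}
Let $T$ have level $j\ge1$.
\begin{enumerate}
\item $\dim T$ is at most $\binom Nj$ times the multiplicity of $T$ in $\mathcal L_j$.
\item $\Delta\ge\lambda_k$ on $T$, for every $1\le k\le\lceil j/2\rceil$.
\item $\E_if=0$ for all $f\in\mathcal L_j$ and all $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
The multiplicity is $\dim T^{G_j}$, by Frobenius reciprocity. The vectors fixed by the pointwise stabilizer of some $j$-subset of $\{1,\dots,N\}$ span a nonzero invariant subspace, hence all of $T$. This gives the first claim.

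If $|S|\le k-1$, then $S$ involves fewer than $j$ genes, and $\one\{S\subset x\}$ is invariant under the relabellings that fix them. So the $T$-isotypic component of $L^2(G)$ is orthogonal to $\mathcal V_{k-1}$, and Proposition~\ref{prop:high} gives the second claim.

Finally, $\E_i$ projects onto a copy of $L^2(\mathcal Y_{j-1})$, whose components have level less than $j$.
\end{proof}

\subsection{Slow modes are localized}

Fix $1\le j\le e^{-4}m$, and put $R=\lfloor\frac14\log(m/j)\rfloor$. Then $R\ge1$, $jR\le m/4$, and $e^{-4}m/j\le e^{4R}\le m/j$.

The particles and the two points $0$ and $m$ are called \emph{obstacles}. They divide $[0,m]$ into $j+1$ \emph{gaps}. Let $v_i$ be the minimum of $R$ and of the distance from particle $i$ to the nearest other obstacle, and let $V=\sum_iv_i$. We use $e^{sV}$ as a weight, in the manner of Davies \cite{Davies}.

\begin{lemma}\label{lem:rare}
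$\E e^{-2V}\le(16e^4j/m)^{j/2}$.
\end{lemma}
\begin{proof}
The gap lengths $\ell_0,\dots,\ell_j$ form a uniform composition of $m$, and $V\ge jR-2\sum_i(R-\ell_i)_+$. In a uniform composition of $n$ into $p\ge2$ parts, a given part takes a given value with probability at most $(p-1)/(n-1)$. By successive conditioning, $l$ given gaps take given values below $R$ with probability at most $(2j/m)^l$; for $l=j+1$, this event is impossible. Expanding the product $\prod_i(1+e^{4(R-\ell_i)}\one\{\ell_i<R\})$, we get
\[
\E e^{-2V}\le e^{-2jR}\Big(1+\frac{2j}m\sum_{\ell\ge1}e^{4(R-\ell)}\Big)^{j+1}\le(e^4j/m)^{j/2}\,2^{j+1}.\qedhere
\]
\end{proof}

The next lemma says that an isolated particle relaxes quickly. It starts from a path comparison \cite{DSC}, and gains from the many ways of moving such a particle with two inversions.

\begin{lemma}\label{lem:hardy}
There is a function $\kappa\ge0$ with $\int_0^1\kappa\le16j$ such that, for $f\in\mathcal L_j$, $s\in[0,1]$, and $g=e^{sV}f$,
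\[
\E[Vg^2]\le\frac{192}m\,\cE(g)+\kappa(s)\|g\|_2^2 .
\]
\end{lemma}
\begin{proof}
\emph{Step 1.} Write $y\sim_iz$ if $y$ and $z$ differ only in particle $i$, which has opposite signs in them. Suppose that its site is $a$ in $y$ and $b\ge a$ in $z$, and put $w=\min(v_i(y),v_i(z))$.

The $w$ inversions $[a-h,b+h]$, $0\le h<w$, all send $y$ to the same configuration $y^*$. If no other particle lies between $a$ and $b$, then $y^*=z$. Otherwise, the $w$ inversions $[a+h,b-h]$, $1\le h\le w$, all send $z$ to $y^*$. So $w(g(y)-g(z))^2$ is at most twice the sum of the squared increments of $g$ along these moves.

A move of the first kind determines $(i,y,z)$: particle $i$ is the leftmost one in the segment, and the centre of the segment gives $b$. So does a move of the second kind, for which $i$ is the first particle to the right of the segment. Summing, and doubling to include $b<a$, we obtain
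\begin{equation}\label{eq:paths}
\sum_i\E\sum_{z\sim_iy}\min\big(v_i(y),v_i(z)\big)\big(g(y)-g(z)\big)^2\le16\,\cE(g).
\end{equation}

\emph{Step 2.} Fix all particles but $i$. Call a signed site \emph{far} if $v_i=R$ when particle $i$ is placed there. There are at most $2m$ available signed sites, and at least $m-2jR\ge m/2$ far ones of each sign. Let $g_i^+$ and $g_i^-$ be the averages of $g$ over the far sites of each sign, and let $\bar g_i$ be their mean. Let $g_i^*$ be the one whose sign is opposite to that of particle $i$.

Keeping only far $z$ in \eqref{eq:paths}, Jensen's inequality gives $\sum_i\E[v_i(g-g_i^*)^2]\le32\cE(g)/m$. Keeping only far $y$, it also gives $\E_i[v_i(g-g_i^*)^2]\ge\frac R2(g_i^+-g_i^-)^2$. Since $(g-\bar g_i)^2\le2(g-g_i^*)^2+\frac12(g_i^+-g_i^-)^2$, we get $\sum_i\E[v_i(g-\bar g_i)^2]\le96\cE(g)/m$. Therefore
\[
\E[Vg^2]\le\frac{192}m\,\cE(g)+2R\sum_i\E\,\bar g_i^{\,2}.
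\]

\emph{Step 3.} With the other particles still fixed, $V$ takes the same value $V_\infty$ at all far sites. Suppose instead that particle $i$ is at distance $\ell<R$ from the nearest obstacle. Then $v_i$ drops by $R-\ell$, the term of that obstacle drops by at most $R-\ell$, and the term of the neighbour on the other side drops by at most $\ell$. Hence $V_\infty-V\le2R-\ell$. There are at most $4j$ such signed sites for each $\ell$.

Since $\E_if=0$, the sum of $g$ over the far sites is minus the sum of $e^{s(V_\infty-V)}g$ over the other sites. By the Cauchy--Schwarz inequality,
\[
\bar g_i^{\,2}\le\frac{8j}m\,\sigma(s)\,\E_ig^2,\qquad\sigma(s)=\sum_{1\le\ell<R}e^{2s(2R-\ell)} .
\]
So we may take $\kappa=16j^2R\sigma/m$. Finally, $\int_0^1R\sigma\le\frac12\sum_{\ell\ge1}e^{4R-2\ell}\le m/j$.
\end{proof}

\begin{lemma}\label{lem:comm}
For every $f$ on $\mathcal Y_j$, $s\in[0,1]$, $\eta>0$, and $g=e^{sV}f$,
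\[
\langle e^{2sV}f,\Delta f\rangle\ge\cE(g)-\eta m\,\E[Vg^2]-\frac{mj}\eta\|g\|_2^2 .
\]
\end{lemma}
\begin{proof}
Put $J=V(ry)-V(y)$. Expanding both forms and using $2(\cosh sJ-1)\le e^J$ for $J>0$, we find
\begin{align*}
\cE(g)-\langle e^{2sV}f,\Delta f\rangle&=\E\sum_rg(y)g(ry)(\cosh sJ-1)\\
&\le\E\sum_{r:J>0}\big(\eta\,g(y)^2+\eta^{-1}e^{2J}g(ry)^2\big).
\end{align*}
For each $i$ with $v_i<R$, choose a gap of length $v_i$ next to particle $i$. An inversion that increases $V$ must cut one of these gaps, so there are at most $mV(y)$ such inversions. This handles the first term. For the second, it suffices to prove that, for every $z$,
\begin{equation}\label{eq:close}
\sum_{r:V(rz)<V(z)}e^{2(V(z)-V(rz))}\le mj .
\end{equation}

An inversion that changes $V$ cuts two different gaps, of lengths $\ell_1\le\ell_2$. It replaces them by two gaps of lengths $\ell_1'\le\ell_2'$ with the same sum, and each old gap passes one endpoint to each new gap. Writing $\hat\ell=\min(\ell,R)$, the decrease of $V$ is at most $\sum_{a,b}(\hat\ell_a-\hat\ell_b')_+$. It vanishes unless $\ell_1'<R$. In that case, as $\ell_1\le\ell_2'$, it is at most
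\[
(\hat\ell_2'-\ell_1')+0+(R-\ell_1')+(R-\hat\ell_2')=2(R-\ell_1').
\]
At most $2\binom{j+1}2\ell\le2j^2\ell$ inversions create a gap of length $\ell$: choose the two old gaps, one of the two new gaps, and the way its length is shared between the old ones. The sum in \eqref{eq:close} is thus at most $2j^2e^{4R}\sum_{\ell\ge1}\ell e^{-4\ell}\le mj$.
\end{proof}

\begin{proposition}\label{prop:smooth}
Let $B=384$. There is an absolute constant $A_1$ such that, for $1\le j\le e^{-4}m$ and every function $\varphi$ on $\mathcal Y_j$,
\[
\|e^{-B\Delta/m}\Pi_j\varphi\|_2^2\le(A_1j/m)^{j/2}\|\varphi\|_\infty^2 .
\]
\end{proposition}
\begin{proof}
Let $f\in\mathcal L_j$, $f_s=e^{-sB\Delta/m}f$, and $g_s=e^{sV}f_s$. Lemma~\ref{lem:comm} with $\eta=1/B$, followed by Lemma~\ref{lem:hardy}, gives
\[
\frac12\frac d{ds}\|g_s\|_2^2\le2\E[Vg_s^2]-\frac Bm\cE(g_s)+B^2j\|g_s\|_2^2\le\big(2\kappa(s)+B^2j\big)\|g_s\|_2^2 .
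\]
So $\|g_1\|_2\le e^{(32+B^2)j}\|f\|_2$. By Lemma~\ref{lem:rare},
\[
\|f_1\|_1\le\|e^{-V}\|_2\|g_1\|_2\le(A_1j/m)^{j/4}\|f\|_2 .
\]
The operator $e^{-B\Delta/m}\Pi_j$ is self-adjoint, and the statement follows by duality.
\end{proof}

\subsection{The mixing time}

Call $\{n,\bar n\}$ the \emph{type} of the nucleotide $n$. Given $\rho>0$, a sequence is \emph{$\rho$-balanced} if at least two types occur in it, and each type that occurs fills at least $\rho N$ sites. In the model of \cite{BCG}, the types are the nucleotides themselves. With complementation, the condition says that the $GC$ content lies in $[\rho,1-\rho]$.

\begin{theorem}\label{th:dna}
For every $\rho>0$, there is a constant $A$ with the following property. In both nucleotide models, for $\rho$-balanced sequences of length $N\to\infty$ and every $c>0$,
\begin{align*}
\limsup\ d\big(\lceil\tfrac14N\log N+cN\rceil\big)&\le Ae^{-c},\\
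\liminf\ d\big(\lfloor\tfrac14N\log N-cN\rfloor\big)&\ge1-Ae^{-c}.
\end{align*}
\end{theorem}
\begin{proof}
\emph{Upper bound.} We may assume that $c$ is large. Let $t$ be the first time in the statement, and $\tau=t/M$. Let $C$ be any starting sequence, and $H=\{h\in G:C\circ h=C\}$. Lifted to $G$, the density of the chain at time $t$ is $P^t\phi$, where $\phi=|\dot C|\one_H$. Note that $\|\phi\|_2^2=|\dot C|\le4^N$.

A nonnegative eigenvalue $\beta$ of $P$ satisfies $\beta^t\le e^{-t(1-\beta)}$, and the negative ones are covered by \eqref{eq:fast}. By Plancherel's formula,
\[
\|P^t\phi-1\|_2^2\le4^Ne^{-2\delta t}+\sum_{T\text{ nontrivial}}\dim T\cdot\Tr_T\big(\Pi_He^{-2\tau\Delta}\big),
\]
where $\Pi_H$ averages over $H$. The first term tends to $0$. By Lemma~\ref{lem:level}, the levels above $2K$ contribute at most $4^Ne^{-2\tau\lambda_K}$, which also tends to $0$.

Let $1\le j\le2K$ and $k=\lceil j/2\rceil$. By Lemma~\ref{lem:level}, level $j$ contributes at most
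\[
\binom Nj\Tr_{\mathcal L_j}\big(\Pi_He^{-2\tau\Delta}\big)=\binom Nj\sum_O\frac{\|e^{-\tau\Delta}\Pi_j\one_O\|_2^2}{\|\one_O\|_2^2},
\]
where $O$ runs over the orbits of $H$ in $\mathcal Y_j$. An orbit is determined by the $j$ letters that $C$ assigns to the signed sites of the particles, so there are at most $4^j$ orbits. Each has measure at least $(\rho/2e)^j$, because $n(n-1)\cdots(n-l+1)\ge(n/e)^l$ for $l\le n$.

Apply Proposition~\ref{prop:smooth} during the time $B/m$, and the bound $\Delta\ge\lambda_k$ afterwards. The contribution of level $j$ is at most
\[
\Big(\frac{em}j\Big)^j\Big(\frac{8e}\rho\Big)^j\Big(\frac{A_1j}m\Big)^{j/2}e^{-2(\tau-B/m)\lambda_k}.
\]
Now $(m/j)^{j/2}\le(m/k)^k$ and $2(m\tau-B)\ge\log m+4c-2B-1$. By \eqref{eq:lam}, the last display is at most $(A_2e^{-3c})^k$, where $A_2$ depends only on $\rho$. Each $k$ comes from two values of $j$. Hence $4d(t)^2\le2\sum_{k\ge1}(A_2e^{-3c})^k+o(1)$, which proves the upper bound.

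\emph{Lower bound.} We use Wilson's method \cite{Wilson}. Choose a type that occurs, and colour its sites black. Colour the other sites, and the extra site $0$, white. Let $F$ count the adjacencies of the circle that join different colours. This function of the sequence belongs to $\mathcal W$, and its mean is at least $2\rho(1-\rho)N\ge\rho N$. By Proposition~\ref{prop:gap}, $\psi=\E F-F$ satisfies $P\psi=(1-2/m)\psi$.

One inversion changes $\psi$ by at most $2$, so
\[
\Var\psi(X_{t+1})\le(1-2/m)^2\Var\psi(X_t)+4 .
\]
The variance is therefore at most $2m$, at all times and at equilibrium. Start from a sequence in which all black sites come first, so that $\psi\ge\rho N-2$. At the second time in the statement, the mean of $\psi$ is at least $(\rho+o(1))e^{2c}\sqrt N$, whereas it is $0$ at equilibrium. Chebyshev's inequality gives $d(t)\ge1-16\rho^{-2}e^{-4c}-o(1)$.
\end{proof}

\section{Consequences}

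The chaos theorem of \cite{BCG} follows from the qualitative fact that $d(t)\to0$. Indeed, $P^t$ then has positive entries for large $t$. So every cylinder is eventually mapped onto the whole phase space, which gives transitivity. The inversions fixed by a cylinder can also be completed into a loop and repeated, which gives a periodic point in it.

Proposition~\ref{prop:link} and Theorem~\ref{th:dna} add the time scale. Suppose that we know a balanced sequence and its next $n$ inversions. After $\frac14N\log N+cN$ further inversions, with $c$ large, this knowledge hardly changes the probability of any later event. The constant $\frac14$ cannot be lowered.

Durrett's chain \cite{Durrett} performs inversions at the times of a Poisson process of rate $1$. This changes their number by $O(\sqrt{N\log N})=o(N)$, so Theorem~\ref{th:genes} applies to it unchanged. His lower bound is thus the true threshold. The proof also shows that, near this threshold, the number of conserved adjacencies is an asymptotically optimal statistic for testing whether a gene order descends from a given ancestor or is uniformly random.

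\section{Conclusion}

Uniform random inversions erase a gene order at $\frac12N\log N$ steps, with an explicit Poisson profile, and a nucleotide sequence at $\frac14N\log N$ steps. In both cases, the transition takes $O(N)$ steps.

Two questions are not settled here. We have not identified the limit profile for nucleotides, which we expect to be Gaussian and governed by dinucleotide counts. Our arguments also need all segments to be equally likely, so they do not address Durrett's conjecture on inversions of bounded length.

\begin{thebibliography}{99}
\bibitem{AL} V.~L. Alev and L.~C. Lau. Improved analysis of higher order random walks and applications. arXiv:2001.02827, 2020.
\bibitem{BP} V.~Bafna and P.~A. Pevzner. Genome rearrangements and sorting by reversals. \emph{SIAM J. Comput.}, 25:272--289, 1996.
\bibitem{BCG} J.~M. Bahi, N.~C\^ot\'e, and C.~Guyeux. Chaos in DNA inversions (draft paper). arXiv:1105.1512, 2011.
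\bibitem{BGP} J.~M. Bahi, C.~Guyeux, and A.~Perasso. Chaos in DNA evolution. arXiv:1608.05832, 2016.
\bibitem{CCM} N.~Cancrini, P.~Caputo, and F.~Martinelli. Relaxation time of $L$-reversal chains and other chromosome shuffles. \emph{Ann. Appl. Probab.}, 16:1506--1527, 2006.
\bibitem{CCL} E.~A. Carlen, M.~C. Carvalho, and M.~Loss. Determination of the spectral gap for Kac's master equation and related stochastic evolution. \emph{Acta Math.}, 191:1--54, 2003.
\bibitem{CT} F.~Chung and J.~Tobin. The spectral gap of graphs arising from substring reversals. \emph{Electron. J. Combin.}, 24, 2017.
\bibitem{CRT} S.~M. Cioab\u{a}, G.~Royle, and Z.~K. Tan. On the flip graphs on perfect matchings of complete graphs and signed reversal graphs. arXiv:2006.12994, 2020.
\bibitem{Davies} E.~B. Davies. Explicit constants for Gaussian upper bounds on heat kernels. \emph{Amer. J. Math.}, 109:319--333, 1987.
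\bibitem{DH} P.~Diaconis and S.~Holmes. Random walks on trees and matchings. \emph{Electron. J. Probab.}, 7, 2002.
\bibitem{DSC} P.~Diaconis and L.~Saloff-Coste. Comparison techniques for random walk on finite groups. \emph{Ann. Probab.}, 21:2131--2156, 1993.
\bibitem{DS} P.~Diaconis and M.~Shahshahani. Generating a random permutation with random transpositions. \emph{Z. Wahrsch. Verw. Gebiete}, 57:159--179, 1981.
\bibitem{Durrett} R.~Durrett. Shuffling chromosomes. \emph{J. Theoret. Probab.}, 16:725--750, 2003.
\bibitem{KO} T.~Kaufman and I.~Oppenheim. High order random walks: beyond spectral gap. arXiv:1707.02799, 2017.
\bibitem{Morris} B.~Morris. Improved mixing time bounds for the Thorp shuffle and $L$-reversal chain. \emph{Ann. Probab.}, 37:453--477, 2009.
\bibitem{Shen} J.~Shen. The cutoff profile for random transpositions on repeated cards in the full range of parameters. arXiv:2604.23890, 2026.
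\bibitem{Teyssier} L.~Teyssier. Limit profile for random transpositions. \emph{Ann. Probab.}, 48:2323--2343, 2020.
\bibitem{Wilson} D.~B. Wilson. Mixing times of lozenge tiling and card shuffling Markov chains. \emph{Ann. Appl. Probab.}, 14:274--325, 2004.
\bibitem{Wolfowitz} J.~Wolfowitz. Note on runs of consecutive elements. \emph{Ann. Math. Statist.}, 15:97--98, 1944.
\end{thebibliography}

\end{document}
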